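\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{\bf A Short Proof of the Edge-Density Bound for 4-Critical Graphs of Girth Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Postle that an $n$-vertex $4$-critical graph of girth at least five has at least $\frac{5n+2}{3}$ edges. We also obtain their full classification of the $4$-critical graphs of potential at least $-1$, and the extension of the bound to triangle-free graphs due to Moore and Smith-Roberge. The proof applies the potential method of Kostochka and Yancey to graphs without diamonds, among which there are only two exceptions. It needs no structure theory of $4$-Ore graphs.
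\end{abstract}

\section{Introduction}

A graph that minimally fails to be $3$-colorable cannot be very sparse. Call a graph \emph{$4$-critical} if it has no $3$-coloring while each of its proper subgraphs has one. Kostochka and Yancey~\cite{KY2} showed that such a graph on $n$ vertices has at least $\frac{5n-2}{3}$ edges. Liu and Postle improved this in the absence of short cycles.

\begin{theorem}[Liu and Postle~\cite{LP}]\label{Girth}
Every $4$-critical graph $G$ of girth at least five satisfies $|E(G)|\ge \frac{5|V(G)|+2}{3}$.
\end{theorem}

By Euler's formula, it follows that graphs of girth at least five are $3$-colorable on the torus and on the Klein bottle. These facts were first proved by Thomassen~\cite{Thom} and by Thomas and Walls~\cite{TW}, respectively.

Liu and Postle derive Theorem~\ref{Girth} from a classification. It involves the graphs that attain the Kostochka--Yancey bound, which were determined in~\cite{KY3}.

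\begin{definition}
To \emph{split} a vertex is to replace it by two non-adjacent vertices, assigning each of its edges to exactly one of them. Given disjoint graphs $G_1$ and $G_2$, delete an edge of $G_1$, split a vertex of $G_2$ into two vertices of positive degree, and identify these with the two ends of the deleted edge. The result is an \emph{Ore-composition} of $G_1$ and $G_2$. The \emph{$4$-Ore} graphs form the smallest class that contains $K_4$ and is closed under Ore-compositions.
\end{definition}

We write $K_4^-$ for $K_4$ minus an edge. Its vertices of degree two are its \emph{tips}, and the other two are its \emph{inner vertices}. Four small graphs are needed.
\begin{itemize}
\item $H_7$ is the Ore-composition of two copies of $K_4$. It consists of two copies of $K_4^-$ sharing a tip, and an edge between the other two tips.
\item $W_5$ is the wheel with five spokes.
\item $T_8$ consists of an edge $u_1u_2$, a triangle $b_1b_2b_3$, and vertices $a_1,a_2,a_3$, where $a_i$ is adjacent to $u_1$, $u_2$ and $b_i$.
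\item $T_{11}$ is obtained from $T_8-b_3$ and a disjoint $K_4^-$ by joining one tip to $b_1$ and the other to $b_2$ and $a_3$.
\end{itemize}
A cycle is \emph{short} if its length is at most four. Let $T(G)$ be the largest number of vertex-disjoint short cycles in $G$, and $t(G)$ the largest number of vertex-disjoint triangles. Put $\rho(G)=5|V(G)|-3|E(G)|$.

\begin{theorem}[Liu and Postle~\cite{LP}]\label{Main}
Let $G$ be $4$-critical and let $p(G)=\rho(G)-T(G)$. Then
\begin{enumerate}
\item $p(G)=1$ for $G=K_4$,
\item $p(G)=0$ for $G=H_7$,
\item $p(G)=-1$ for $G\in\{W_5,T_8,T_{11}\}$ and for $4$-Ore graphs $G$ with $T(G)=3$,
\item $p(G)\le -2$ in all other cases.
\end{enumerate}
\end{theorem}

Moore and Smith-Roberge~\cite{MS} later proved an analogous classification for $\rho-t$, and so extended Theorem~\ref{Girth} to triangle-free graphs. Both papers carry the whole list of exceptional graphs through the induction. We prove the following statement instead. As in~\cite{LP}, a \emph{diamond} of $G$ is a subgraph $K_4^-$ whose inner vertices have degree three in $G$. In particular, $K_4$ has a diamond.

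\begin{theorem}\label{Diamond}
If $G$ is a $4$-critical graph with no diamond and $G\notin\{W_5,T_8\}$, then $\rho(G)\le t(G)-2$.
\end{theorem}

For triangle-free $G$ this says that $\rho(G)\le-2$, so Theorem~\ref{Girth} and its triangle-free extension are immediate. Theorem~\ref{Main} follows by contracting diamonds.

Theorem~\ref{Diamond} is a compact form of the classification in~\cite{MS}. What is new is its proof, which is simpler than those of~\cite{LP,MS} in two ways. First, one inequality (Claim~\ref{Key}) and a consequence of it replace the study of $4$-Ore graphs and the repeated case checks over the list of exceptions. Second, we do not bound the size of the components formed by the vertices of degree three. Our discharging rule treats all components with at least three vertices alike.

The framework is inherited. The potential $\rho$, the reductions in Claims~\ref{Subgraph}, \ref{Triangle} and~\ref{Path}, and the count behind~\eqref{last} are due to Kostochka and Yancey~\cite{KY2}. From~\cite{LP} we take the idea of subtracting a packing number, the order of the reductions, the configuration in Claim~\ref{Path} and the final coloring. The potential $\rho-t$ is that of~\cite{MS}. Contraction of diamonds is used by Postle~\cite{Postle} for graphs of Ore-degree at most seven. No result of these papers is assumed.

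Section 2 treats the contraction of diamonds. Section 3 deduces Theorem~\ref{Main} from Theorem~\ref{Diamond}. Section 4 studies a minimum counterexample to Theorem~\ref{Diamond}, and Section 5 rules it out by discharging. Section 6 contains two remarks.

\section{Diamonds in $4$-critical graphs}

All graphs are simple, so parallel edges are merged when vertices are identified. We use freely that $4$-critical graphs have minimum degree at least three. In this section $K\ne K_4$ is a $4$-critical graph, and $D$ is a copy of $K_4^-$ in $K$ with tips $x_1,x_2$ and inner vertices $y,z$. The tips are non-adjacent, since $K$ contains no $K_4$. Hence each tip has a neighbor outside $D$. Let $K^*$ be obtained from $K$ by identifying $x_1$ and $x_2$ to a vertex $x$.

\begin{lemma}\label{Identify}
The tips have no common neighbor outside $D$, and $\rho(K^*)=\rho(K)+1$. Moreover, $K^*$ has a $4$-critical subgraph containing every edge of $K^*$ outside the triangle $xyz$.
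\end{lemma}

\begin{proof}
For each edge $e$ of $K$ not in $D$, the graph $K-e$ has a $3$-coloring, and this gives $x_1$ and $x_2$ the same color. If they had a common neighbor $v$ outside $D$, the coloring for $e=vx_1$ would be proper on $K$. So $K^*$ has one vertex and two edges fewer than $K$. The same colorings show that $K^*-e$ is $3$-colorable for every edge $e$ outside $xyz$. As $K^*$ is not $3$-colorable, the last assertion follows.
\end{proof}

For the rest of the section, let $D$ be a diamond. Write $K/D=K^*-\{y,z\}$. This is the graph obtained by contracting $D$ to the vertex $x$, and $K/D-x=K-V(D)$.

\begin{corollary}\label{Contract}
\leavevmode
\begin{enumerate}
\item $K/D$ is $4$-critical and $\rho(K/D)=\rho(K)$.
\item $t(K/D)\le t(K)$ and $T(K/D)\le T(K)$.
\item Every diamond of $K/D$ that avoids $x$ is a diamond of $K$.
\item $K$ is an Ore-composition of $K_4$ and $K/D$. In particular, $K=H_7$ if $K/D=K_4$.
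\end{enumerate}
\end{corollary}

\begin{proof}
Both $y$ and $z$ have degree two in $K^*$, so the subgraph in Lemma~\ref{Identify} is $K/D$. It has three vertices and five edges fewer than $K$, which gives (1). For (2), replace the cycle through $x$ in a packing, if there is one, by a triangle of $D$. Vertices outside $D$ keep their degrees, which gives (3). For (4), regard $D$ as $K_4-x_1x_2$ and split $x$ into $x_1$ and $x_2$.
\end{proof}

\begin{proposition}\label{Gain}
Suppose that $K/D$ has a maximum packing of short cycles in which the cycle through $x$, if there is one, has a chord. Then $T(K)>T(K/D)$.
\end{proposition}

\begin{proof}
If the packing avoids $x$, add a triangle of $D$. Otherwise the cycle through $x$ and its chord form a copy $Q$ of $K_4^-$. Since $D-x_i$ is a triangle, it suffices to find a short cycle of $K$ within $V(Q-x)\cup\{x_i\}$ for some $i$. If $x$ is a tip of $Q$, take $Q-x$. If not, two of the three edges of $Q$ at $x$ come from the same $x_i$, and these two edges lie on a cycle of $Q$.
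\end{proof}

\section{Potential}

\begin{definition}
The \emph{potential} of a graph $H$ is $q(H)=\rho(H)-t(H)$.
\end{definition}

Thus $p(H)\le q(H)$, and the conclusion of Theorem~\ref{Diamond} is that $q(G)\le-2$. We record some values.
\[
\begin{array}{c|cccccccc}
 & K_1&K_2&K_3&K_4&H_7&W_5&T_8&T_{11}\\ \hline
\rho &5&7&6&2&2&0&1&1\\
t=T &0&0&1&1&2&1&2&2
\end{array}
\]
Here we use that every short cycle of $W_5$ contains the hub, and that every short cycle of $T_{11}$ lies in its diamond or within $\{u_1,u_2,a_1,a_2,a_3\}$.

\begin{proof}[Proof of Theorem~\ref{Main}, assuming Theorem~\ref{Diamond}]
An Ore-composition of $G_1$ and $G_2$ has $\rho=\rho(G_1)+\rho(G_2)-2$, so all $4$-Ore graphs have $\rho=2$. Together with the table, this proves (1)--(3).

Now let $G$ be $4$-critical with $p(G)\ge-1$. We show by induction that $G$ is listed in (1)--(3). By Theorem~\ref{Diamond}, we may assume that $G\ne K_4$ and that $G$ has a diamond $D$. By Corollary~\ref{Contract}, $p(G/D)\ge p(G)$, so $G/D$ is listed. The hypothesis of Proposition~\ref{Gain} holds for every choice of $x$ in $H_7$, $W_5$ and $T_{11}$, and for every $x\notin\{b_1,b_2,b_3\}$ in $T_8$. Indeed, $T_{11}$ has two disjoint copies of $K_4^-$. In the other three graphs $x$ lies in a $K_4^-$, which in $H_7$ and $T_8$ is disjoint from a triangle.

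Suppose that $G/D$ is $4$-Ore. Then so is $G$, and $T(G)=2-p(G)\le3$. If $G/D=K_4$, then $G=H_7$. Otherwise $T(G)\ge3$, by Proposition~\ref{Gain} if $G/D=H_7$ and by Corollary~\ref{Contract}(2) if $T(G/D)=3$. So $G$ is listed.

In the remaining case $p(G/D)=-1$, so $T(G)=T(G/D)$. By Proposition~\ref{Gain}, $G/D=T_8$ and we may assume that $x=b_3$. If a tip $x_i$ were adjacent to both $b_1$ and $b_2$, then $x_ib_1b_2$, $D-x_i$ and $u_1u_2a_1$ would be three disjoint triangles. Hence $G=T_{11}$.
\end{proof}

\section{Structures of a Minimum Counterexample}

From now on, $G$ is a counterexample to Theorem~\ref{Diamond} with as few vertices as possible. So $G$ is $4$-critical, has no diamond, is neither $W_5$ nor $T_8$, and satisfies $q(G)\ge-1$. A vertex of $G$ is \emph{low} if it has degree three, and \emph{high} otherwise.

Call a graph \emph{small} if it is $4$-critical and has fewer vertices than $G$. By minimality, every small graph $K$ satisfies
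\begin{equation}\label{IH}
q(K)\le-2,\quad\text{or}\quad K\in\{W_5,T_8\},\quad\text{or}\quad K\text{ has a diamond.}
\end{equation}
Contracting a diamond does not decrease $q$, and we can contract until we reach $K_4$ or a graph with no diamond. Hence every small graph $K$ also satisfies
\begin{equation}\label{One}
q(K)\le 1.
\end{equation}
For $X\subseteq V(K)$, define
\[
\gamma(K,X)=\rho(K[X])-\rho(K)+t(K-X).
\]

\begin{claim}\label{Key}
Let $K$ be small, and let $X$ be a set of one, two or three vertices that meets every diamond of $K$. Then $\gamma(K,X)\ge5$, except that $\gamma(K,X)=4$ when $K=K_4$ and $|X|$ is odd.
\end{claim}

\begin{proof}
We use induction on $|V(K)|$. For $K=K_4$ the values are $4,5,4$ when $|X|=1,2,3$. Let $K\ne K_4$. Since $t(K-X)\ge t(K)-|X|$,
\[
\gamma(K,X)\ge \rho(K[X])-|X|-q(K).
\]
The number $\rho(K[X])-|X|$ is $4,5,3$ for a clique of size $1,2,3$, and is at least $6$ if $X$ is not a clique. By~\eqref{One}, we are done unless $X$ is a clique and $q(K)\ge-1$. If $K$ is $W_5$ or $T_8$, the same bound suffices for $|X|\le2$, while for $|X|=3$ we have $\gamma(K,X)\ge6-\rho(K)\ge5$.

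So by~\eqref{IH} we may assume that $K$ has a diamond $D$. The image $X'$ of $X$ in $K/D$ contains the contracted vertex $x$, and so meets every diamond of $K/D$ by Corollary~\ref{Contract}(3). Thus the induction hypothesis applies to $K/D$ and $X'$. Note that $K/D-X'=K-(X\cup V(D))$.

If $X$ contains no inner vertex of $D$, then it meets $D$ in a single tip. So $X'$ is a clique of the same size as $X$, and $D-X$ is a triangle. Hence $\gamma(K,X)\ge\gamma(K/D,X')+1\ge5$.

Otherwise $X\subseteq V(D)$ and $X'=\{x\}$, so $\gamma(K,X)\ge\gamma(K/D,X')+\rho(K[X])-5$. This is at least $5$ unless $|X|=1$ and $K/D=K_4$. In that case $K=H_7$ and $X$ misses its other diamond, a contradiction.
\end{proof}

For $|X|=1$ the claim says that if $K\ne K_4$ is small and a vertex $v$ lies in every diamond of $K$, then
\begin{equation}\label{Vertex}
t(K-v)\ge\rho(K).
\end{equation}

\begin{claim}\label{Split}
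Let $K\ne H_7$ be small and let $v$ be a vertex in every diamond of $K$. If $H$ is obtained by splitting $v$ into two vertices of degree at least two, then $t(H)\ge\rho(K)+1$.
\end{claim}

\begin{proof}
Note that $v$ has degree at least four, so $K\ne K_4$. We apply~\eqref{IH}. If $q(K)\le-2$, use $t(H)\ge t(K)-1$. If $K=W_5$, then $v$ is the hub and two consecutive spokes stay together, so $t(H)\ge1$. If $K=T_8$, then $v$ is $u_1$ or $u_2$, and the edge $u_1u_2$ stays with some $va_i$. This gives a triangle disjoint from $b_1b_2b_3$, so $t(H)\ge2$.

Finally, let $K$ have a diamond $D$. Then $v$ is a tip of $D$. By Corollary~\ref{Contract}, $K/D\ne K_4$ and $x$ lies in every diamond of $K/D$. Counting the triangle $D-v$ and using~\eqref{Vertex}, we get $t(H)\ge1+t(K/D-x)\ge1+\rho(K)$.
\end{proof}

\begin{claim}\label{NoK4e}
$G$ contains no $K_4^-$.
\end{claim}

\begin{proof}
Suppose it contains one, and define $x_1,x_2,y,z,x$ and $G^*$ as in Section 2. As $G$ has no diamond, we may assume that $z$ is high. Let $W=G^*$ if $y$ is high, and $W=G^*-y$ if $y$ is low. Then $\rho(W)$ is $\rho(G)+1$ or $\rho(G)+2$, respectively. Also $W-x\subseteq G$, so $t(W)\le t(G)+1$.

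Every vertex of $W$ is incident with an edge outside $xyz$, while a low $y$ has degree two in $G^*$. So the $4$-critical subgraph in Lemma~\ref{Identify} is a spanning subgraph of $W$. If it missed an edge of $W$, its potential would be at least $q(G)+3\ge2$, contrary to~\eqref{One}. Hence $W$ is small. In a diamond of $W$ avoiding $x$, the inner vertices are not adjacent to $x$ and so have degree three in $G$ as well. Therefore $x$ lies in every diamond of $W$.

Suppose that $y$ is low. Then $t(W-x)\le t(G)\le\rho(G)+1<\rho(W)$, so $W=K_4$ by~\eqref{Vertex}. Write $V(W)=\{x,z,r,s\}$ with $x_1r,x_2s\in E(G)$. Then $G$ is the wheel with hub $z$ and rim $x_1yx_2sr$, a contradiction.

So $y$ is high. The graph $H=G-\{x_1y,x_2z\}$ is obtained from $W$ by splitting $x$ into two vertices of degree at least two, and $t(H)\le t(G)\le\rho(G)+1=\rho(W)$. By Claim~\ref{Split}, $W=H_7$, and $x$ is its vertex of degree four. So $y,z$ are the inner vertices of one diamond of $H_7$, and each of $x_1,x_2$ is adjacent to one inner vertex of the other. Then $G=T_8$, with $y,z$ as $u_1,u_2$, a contradiction.
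\end{proof}

In particular, if $K-X$ is a subgraph of $G$, then $X$ meets every diamond of $K$. We use this below without comment.

\begin{claim}\label{Subgraph}
Let $F$ be a subgraph of $G$ with $\emptyset\ne V(F)\ne V(G)$ and $q(F)\le3$. Then $q(F)=3$, and $F$ is obtained from $G$ by deleting either one vertex or three low vertices that form a triangle.
\end{claim}

\begin{proof}
Let $R=V(F)$. We use downward induction on $|R|$. Graphs with one, two or three vertices have potential at least $5$, so $|R|\ge4$. Take a $3$-coloring of $G[R]$. Replace $R$ by a triangle $r_1r_2r_3$, and join $r_i$ to each vertex outside $R$ that has a neighbor of color $i$ in $R$. A $3$-coloring of the new graph would, after permuting colors, combine with that of $G[R]$ to color $G$. So the new graph has a small subgraph $W$. The set $X=V(W)\cap\{r_1,r_2,r_3\}$ is not empty, because proper subgraphs of $G$ are $3$-colorable.

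Let $F'=G[R\cup V(W-X)]$, which has more vertices than $F$. The edges of $W$ not inside $X$ come from distinct edges of $F'$ not inside $R$. Hence
\[
\rho(F')\le\rho(F)+\rho(W)-\rho(W[X])\qquad\text{and}\qquad t(F')\ge t(F)+t(W-X).
\]
By Claim~\ref{Key}, $q(F')\le q(F)-\gamma(W,X)\le3-4=-1$. The induction hypothesis now forces $F'=G$. As $q(G)\ge-1$, equality holds throughout. Thus $q(F)=3$, $F=G[R]$, $W=K_4$ and $|X|$ is odd. If $|X|=3$, then $G-R$ is one vertex. If $|X|=1$, then $G-R$ is a triangle joined to $R$ by exactly three edges, so its vertices are low.
\end{proof}

\begin{claim}\label{Edge}
If $K$ is small, $e\in E(K)$ and $F=K-e$ is a subgraph of $G$, then $F$ satisfies the conclusion of Claim~\ref{Subgraph}.
\end{claim}

\begin{proof}
By Claim~\ref{NoK4e}, $K\ne K_4$. Applying~\eqref{Vertex} to an end of $e$ gives $t(F)\ge\rho(K)=\rho(F)-3$, that is, $q(F)\le3$.
\end{proof}

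\begin{claim}\label{Triangle}
No triangle of $G$ has two low vertices.
\end{claim}

\begin{proof}
Suppose that $uvw$ is a triangle with $u,v$ low, and let $a,b$ be the respective neighbors of $u,v$ outside it. By Claim~\ref{NoK4e}, $a\ne b$. Every $3$-coloring of $G-\{u,v\}$ that gives $a$ and $b$ different colors extends to $G$. So $ab\notin E(G)$, and $G-\{u,v\}+ab$ has a small subgraph $K$ containing the edge $ab$. Let $F=K-ab$. The only triangle containing $uv$ is $uvw$, so Claim~\ref{Edge} shows that $F=G-\{u,v,w\}$, that $q(F)=3$, and that $w$ is low.

Let $c$ be the neighbor of $w$ in $F$. By symmetry, $a,b,c$ are distinct, and $F+ac$ and $F+bc$ are also $4$-critical. So $a$ and $b$ have degree at least three in $F$, and at least four in $K$. Hence $K\ne W_5$, and the edge $ab$ is in no diamond of $K$. As $F$ contains no $K_4^-$, the graph $K$ has no diamond at all. Since $q(K)\ge q(F)-4=-1$, it follows from~\eqref{IH} that $K=T_8$, with $a,b$ as $u_1,u_2$. Thus $b$ is the only other vertex of $F$ with the same neighbors in $F$ as $a$. By symmetry the same is true of $c$, a contradiction.
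\end{proof}

\begin{claim}\label{Path}
Let $uvw$ be a path of low vertices, and let $a,b$ be the neighbors of $u$ other than $v$. Then either $ab\in E(G)$, or $G-\{u,a,b\}$ has two disjoint triangles, each containing a neighbor of $a$ and a neighbor of $b$.
\end{claim}

\begin{proof}
Suppose that $ab\notin E(G)$. By Claim~\ref{Triangle}, $w\notin\{a,b\}$. In $G-u$, identify $a$ and $b$ to a vertex $c$. A $3$-coloring of this graph would extend to $G$, so it has a small subgraph $K$, which must contain $c$. As $K$ has minimum degree at least three, it avoids $v$ and hence also $w$. Splitting $c$ back into $a$ and $b$ turns $K$ into a subgraph $H$ of $G-\{u,v,w\}$.

Both $a$ and $b$ have degree at least two in $H$. Otherwise, for some edge $e$, the graph $G$ contains a copy of $K-e$ that misses four vertices, contrary to Claim~\ref{Edge}. Let $F$ be $H$ together with the path $aub$. It avoids $v$ and $w$, and has two more vertices and two more edges than $K$. So Claims~\ref{Subgraph} and~\ref{Triangle} give
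\[
4\le q(F)\le\rho(K)+4-t(H).
\]
By Claim~\ref{Split}, $K=H_7$, and $c$ is its vertex of degree four. Now $K-c$ has two disjoint triangles, each containing two neighbors of $c$. By Claim~\ref{NoK4e}, in each triangle one of these is adjacent to $a$ and the other to $b$.
\end{proof}

Let $L$ be the subgraph of $G$ induced by the low vertices.

\begin{claim}\label{Forest}
$L$ is a forest.
\end{claim}

\begin{proof}
Suppose that $C$ is a cycle in $L$. By Claim~\ref{Triangle}, no vertex of $C$ is in a triangle. Let $a,u,v,w$ be consecutive on $C$. By Claim~\ref{Path}, both neighbors of $a$ other than $u$ are in triangles. One of them is on $C$, a contradiction.
\end{proof}

\section{Discharging}

We now finish the proof of Theorem~\ref{Diamond}. Give each vertex $v$ the \emph{charge} $20-6d(v)$, where $d(v)$ is its degree. The total charge is $4\rho(G)$, and each low vertex has charge $2$.

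\begin{definition}[Discharging Rule]
A low vertex $u$ sends to each high neighbor $a$
\begin{enumerate}
\item charge $2$, if $u$ is an end of a three-vertex path in $L$,
\item nothing, if $u$ is in a triangle that avoids $a$,
\item charge $1$ otherwise.
\end{enumerate}
\end{definition}

By Claim~\ref{Triangle}, case (2) occurs only when $u$ is isolated in $L$, so the cases are exclusive.

\begin{claim}\label{High}
Every high vertex ends with charge at most $0$.
\end{claim}

\begin{proof}
Let $a$ be high. If $d(a)\ge5$, it ends with at most $20-4d(a)\le0$. So let $d(a)=4$. We must show that $a$ receives at most $4$. Apply Claim~\ref{Path} to each neighbor that sends it $2$. If the second outcome ever occurs, then $a$ has two neighbors in triangles that avoid $a$. These send nothing, and we are done. Otherwise each neighbor that sends $2$ forms a triangle with $a$ and a third vertex. These third vertices are high by Claim~\ref{Triangle}, and distinct by Claim~\ref{NoK4e}. So at least as many neighbors send nothing as send $2$.
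\end{proof}

\begin{claim}\label{Low}
Every component of $L$ ends with total charge at most $0$, and at most $-3$ if it has three or more vertices.
\end{claim}

\begin{proof}
A component with $k$ vertices starts with charge $2k$. It is a tree, so exactly $k+2$ edges leave it. If $k=1$, its vertex is in at most one triangle by Claim~\ref{NoK4e}, and so sends at least $2$. If $k=2$, the component sends $4$. If $k\ge3$, case (1) applies to all its vertices, except to the center when the component is a star. That center has at most one high neighbor, so the component sends at least $2(k+2)-1$.
\end{proof}

Suppose that some component of $L$ has three or more vertices. Then $\rho(G)<0$ by Claims~\ref{High} and~\ref{Low}, and $t(G)\ge1$ by Claim~\ref{Path}. So $q(G)\le-2$, a contradiction.

Hence all components of $L$ have at most two vertices. Let $i$ be the number of isolated vertices of $L$, and $m$ the number of edges between high vertices. Return to the initial charges, and let every low vertex send $1$ to each high neighbor. An isolated vertex of $L$ ends with $-1$, and every other low vertex with $0$. A high vertex $a$ with $h$ high neighbors ends with $20-5d(a)-h\le-h$. Therefore
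\begin{equation}\label{last}
i+2m\le-4\rho(G)\le4.
\end{equation}

As $m\le2$, we can properly color the high vertices with $1,2,3$ so that each of the colors $2$ and $3$ is used at most once, and $3$ is used only if $m=2$. If $L$ has isolated vertices, then $m\le1$ by~\eqref{last}, and we give them color $3$. The coloring extends to a component $uv$ of $L$ unless $u$ and $v$ see the same two colors on their high neighbors. But one of these colors would be $2$ or $3$, so $u$ and $v$ would have a common neighbor, contrary to Claim~\ref{Triangle}. Thus $G$ is $3$-colorable. This contradiction proves Theorem~\ref{Diamond}, and with it Theorems~\ref{Girth} and~\ref{Main}. \qed

\section{Concluding remarks}

By Theorem~\ref{Diamond} and Corollary~\ref{Contract}, every $4$-critical graph with $\rho-t\ge-1$ can be reduced to $K_4$, $W_5$ or $T_8$ by contracting diamonds. This explains why general Ore-compositions play no part in the proof.

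The best constant $c$ such that all triangle-free $4$-critical graphs on $n$ vertices have at least $\frac{5n+c}{3}$ edges is not determined here. Examples of Davies, reported in~\cite{MS}, show that $c\le4$, and Moore and Smith-Roberge ask which of $2$, $3$ and $4$ is correct.

\end{document}
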